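\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fail}{Fail}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}
\begin{frontmatter}

\title{Containment of Probabilistic Automata of Bounded Ambiguity Is Decidable for Almost All Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The containment problem asks whether one probabilistic automaton accepts every word with at most the probability assigned by another.
It is undecidable for linearly ambiguous automata and open for finitely ambiguous ones.
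The known decidability results require one of the two automata to be unambiguous, and in one direction they assume Schanuel's conjecture.
We treat the probabilities as real parameters, which the automata may share and which may obey any prescribed multiplicative relations.

We prove, without any conjecture, that containment between arbitrary finitely ambiguous automata is decidable for almost all values of the parameters, and for a dense set of computable values.
The core of the proof is a computable bound on the length of a shortest counterexample, valid outside a set of parameters of arbitrarily small volume.

Two negative results delimit this theorem.
Containment for all values of a single parameter is undecidable, already for a fixed ambiguity.
The case of rational probabilities, which we leave open, is at least as hard as solving arbitrary purely exponential Diophantine equations.
\end{abstract}

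\end{frontmatter}

\section{Introduction}

A \textit{probabilistic automaton}, as defined by \cite{Rabin63}, assigns to each word the total probability of its accepting runs.
Most questions about this function are undecidable, which has prompted a search for tractable subclasses.
\cite{FRW22} proposed to bound the \textit{ambiguity}, the number of accepting runs on a word.
They showed that for finitely ambiguous automata one can decide whether some word exceeds a given threshold.
With linear ambiguity this is no longer possible \citep{DJLMPW21}.

In verification one usually compares a system with a specification, and not with a constant.
This leads to the \textit{containment problem}: given automata $\A$ and $\B$, does $\A(w)\le\B(w)$ hold for all words $w$?
\cite{DJLMPW21} proved it decidable when $\A$ is finitely ambiguous and $\B$ is unambiguous.
Assuming Schanuel's conjecture, they also handled the opposite case.
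They left open the case of two finitely ambiguous automata.
\cite{CKMP22} decide, again under Schanuel's conjecture, whether $\A\le C\cdot\B$ for some unspecified constant $C$.

When one automaton is unambiguous, containment is a question about the integer points of a convex set or its complement.
In general there is no convexity, and the question involves arbitrary cancellations between exponentials.
We show that these can nevertheless be controlled, as soon as the numerical values of the probabilities are generic.
We keep the automata and the multiplicative relations between their probabilities, and let the generators $\theta=(\theta_1,\dots,\theta_r)$ of these probabilities range over $(0,1)^r$.

For finitely ambiguous automata, with no restriction on the ambiguity or on the number of parameters, we obtain the following.
\begin{itemize}
\item Given $\A$, $\B$ and $\delta>0$, one can compute a length $L$ such that, for all $\theta$ outside a set of volume $\delta$, containment holds if it holds on the words of length at most $L$ (Theorem~\ref{thm:short}).
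In particular, the probability that containment holds for a random $\theta$ is computable.
\item For almost every $\theta$, containment is decidable given access to the digits of $\theta$.
For a dense set of computable $\theta$ it is decidable outright (Theorem~\ref{thm:decidable}).
\item It is undecidable whether containment holds for every $\theta$, already with one parameter and a fixed ambiguity (Theorem~\ref{thm:undecidable}).
\end{itemize}
All three statements are unconditional, and containment is exact: there is no gap or promise.
They do not settle the problem for rational probabilities, which form a null set.
A solution for that case would give an algorithm for all purely exponential Diophantine equations (Theorem~\ref{thm:rational}).

The method also applies to the ordered real field with predicates for $\theta_1^\Z,\dots,\theta_r^\Z$.
For $r=1$, \cite{GM26} give algorithms for its existential theory.
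With two multiplicatively independent bases the full theory is undecidable \citep{Hieronymi10}.
We show that for every $r$ the existential theory is decidable for almost all bases, relative to those bases (Theorem~\ref{thm:logic}).

The proof views a counterexample as a lattice point in a region of $\R^n$, and proceeds by induction on $n$.
A distant lattice point that is not exponentially close to the boundary can be pushed to infinity in one of finitely many directions.
Kronecker's theorem then lets us replace an integer variable by a real one.
Rounding along such directions is used in the convex case by \cite{DJLMPW21}, and Kronecker's theorem plays a related role in \cite{KLNOW25}.
Lattice points that are exponentially close to the boundary either lie on finitely many rational hyperplanes or occur for few parameters.
We prove this with the differential method of \cite{Ax71} and a Borel--Cantelli estimate.

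It remains to make these steps effective.
The regions are defined with irrational power functions, for which one would normally invoke Schanuel's conjecture through \cite{MW96}.
\cite{JS11} avoid the conjecture for one generic exponent.
We need several exponents and take a different route: we evaluate formulas at rational exponents, where Tarski's algorithm applies, and use effective o-minimality to show that these samples are representative.

\section{Preliminaries}
\label{sec:preliminaries}

We write $\|\cdot\|$ for the supremum norm, $\dist$ for the associated distance and $\vol$ for Lebesgue measure.
For $\alpha\in\Z^r$ we write $\theta^\alpha=\prod_i\theta_i^{\alpha_i}$, and for $y\in\R^m$ we write $2^y=(2^{y_i})_i$.
Boxes are closed and have rational corners.

A \emph{parametric automaton} $\A$ is a nondeterministic finite automaton with one initial state, whose transitions are labelled by elements of $\Q[\theta_1^{\pm1},\dots,\theta_r^{\pm1}]$.
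We require that each transition lying on a cycle be labelled by a monomial $\theta^\alpha$, possibly $1$.
For $\theta\in(0,1)^r$, the value $\A_\theta(w)$ is the sum, over the accepting runs on $w$, of the product of the labels.
The automaton is \emph{$k$-ambiguous} if no word has more than $k$ accepting runs, and \emph{finitely ambiguous} if this holds for some $k$.
Such a $k$ is then computable \citep{WS91}.

As in \cite{FRW22}, we call $\A_\theta$ a \emph{probabilistic automaton} if, for each state and letter, the outgoing labels are non-negative and sum to at most $1$.
Our positive results hold on all of $(0,1)^r$, so we need not track this condition.
Every automaton with rational probabilities is of the form $\A_\theta$.
One may take a parameter for each distinct probability in $(0,1)$, or a parameter $\theta_p=1/p$ for each relevant prime $p$.
The second choice retains all multiplicative relations.
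Additive relations, such as a label $1-\theta_1$, can be imposed only outside cycles.

\medskip\noindent\textbf{Containment.}
For parametric automata $\A$ and $\B$ with the same parameters, let
\[
\Fail(\A,\B)=\{\theta\in(0,1)^r : \A_\theta(w)>\B_\theta(w)\text{ for some word } w\}.
\]
We define $\Fail_L(\A,\B)$ in the same way with $|w|\le L$.
Both sets are open, and the second is semialgebraic.

An \emph{exponential polynomial} is a finite sum
\[
F(\theta,x)=\sum_i q_i\,\theta^{\alpha_i+M_ix},
\qquad q_i\in\Q,\quad \alpha_i\in\Z^r,\quad M_i\in\Z^{r\times n},
\]
where $x$ ranges over $\N^n$.
The first part of the next lemma is a parametric form of the translation of \cite{DJLMPW21}.

\begin{lemma}\label{lem:translation}\hfill
\begin{enumerate}
\item Given finitely ambiguous $\A$ and $\B$, one can compute exponential polynomials $F_1,\dots,F_s$ such that $\theta\in\Fail(\A,\B)$ if and only if $F_j(\theta,x)>0$ for some $j$ and $x$.
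\item Given an exponential polynomial $F$ with $k$ terms, one can compute $k$-ambiguous $\A$ and $\B$, probabilistic for every $\theta\in(0,1)^r$, such that $\theta\in\Fail(\A,\B)$ if and only if $F(\theta,x)>0$ for some $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The words with at least $j$ accepting runs form a regular language, since a product automaton can guess $j$ distinct runs.
Hence, for each of the finitely many relevant pairs $(k,\ell)$, so do the words with exactly $k$ accepting runs in $\A$ and $\ell$ in $\B$.
Annotating these words with a list of their $k+\ell$ runs gives another regular language.
Count how often each run uses each transition.
By the theorem of \cite{Parikh66}, the resulting vectors form a computable finite union of sets $b+\N p_1+\dots+\N p_n$.
A transition outside cycles is used at most once per run, so its coordinates in the $p_j$ are zero.
On each of these sets, $\A_\theta(w)-\B_\theta(w)$ is therefore an exponential polynomial in the coefficients of the $p_j$.

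For the second part we may assume $n\ge1$.
Multiplying $F$ by a positive term, we may also assume that $\sum_i|q_i|\le1$ and that the $\alpha_i$ and $M_i$ have non-negative entries.
For each term $q\theta^{\alpha+Mx}$ create accepting states $s_1,\dots,s_n$.
The initial state moves to $s_1$ on the letter $\#$ with label $|q|\theta^\alpha$.
For $j\le j'$, the state $s_j$ moves to $s_{j'}$ on the letter $\sigma_{j'}$ with label $\theta^\beta$, where $\beta$ is column $j'$ of $M$.
Place these states in $\A$ if $q>0$, and in $\B$ otherwise.
Then $\A_\theta-\B_\theta$ equals $F(\theta,x)$ on $\#\sigma_1^{x_1}\cdots\sigma_n^{x_n}$, and is zero on all other words.
\end{proof}

\medskip\noindent\textbf{Power functions.}
For a finite tuple $\lambda$ of positive reals, let $\R_\lambda$ be the ordered real field with the functions $X\mapsto X^{\lambda_i}$, set to $0$ for $X\le0$.
Let $K=\Q(\lambda)$.
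We work in logarithmic coordinates.
A set $U\subseteq\R^m$ is \emph{$\lambda$-definable} if $\{2^y:y\in U\}$ is definable in $\R_\lambda$ with real constants.
A function is $\lambda$-definable if its graph is.

A \emph{formula} is a first-order formula $\varphi$ in the language of $\R_\lambda$, without real constants.
It defines, for every $\lambda$ at once, the set
\[
U_\lambda=\{y:\R_\lambda\models\varphi(2^y)\}.
\]
Formulas can express linear inequalities in $y$ with coefficients in $\Z[\lambda]$ and rational constant terms, and hence norms, distances and boundaries.
They can also express polynomial inequalities in $2^y$.
Each formula translates into one over the real exponential field $\R_{\exp}$, with $\lambda$ among the variables.

We use the following results.
\begin{itemize}
\item[(F1)] The structure $\R_{\exp}$ is o-minimal \citep{Wilkie96}.
Its definable sets and functions admit analytic cell decompositions \citep{DM94}.
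From a first-order formula $\psi(y,z)$ over $\R_{\exp}$ one can compute a bound, valid for all real $z$, on the number of connected components of $\{y:\psi(y,z)\}$ \citep{BS04}.

\item[(F2)] Every unary function definable in $\R_\lambda$ is, at $+\infty$, either eventually zero or asymptotic to $cX^k$ with $c\neq0$ and $k\in K$ \citep{Miller94}.

\item[(F3)] Every set definable in $\R_\lambda$ is existentially definable with real constants \citep{Foster10}.
Introduce a pair of positive variables $(Z,Z^{\lambda_i})$ for each occurrence of a power function, and write the other quantified variables as differences of positive ones.
Every $\lambda$-definable set then takes the form $\pi(S\cap W)$, where $\pi:\R^{m'}\to\R^m$ projects onto the first $m$ coordinates, $2^S$ is semialgebraic, and $W$ is a linear subspace defined over $K$.

\item[(F4)] In an o-minimal expansion of the real field, a Hausdorff limit of members of a bounded definable family of compact sets is definable, and its dimension is at most the largest dimension of a member \citep{LS04,Dries05}.
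We apply this after the change of coordinates $X\mapsto X/(1+X)$.
It shows that every sequence of translates of a closed $\lambda$-definable set $Y$ has a subsequence converging locally (in the sense of Kuratowski) to a closed $\lambda$-definable set of dimension at most $\dim Y$.
\end{itemize}

\section{Undecidability and Hardness for Finitely Ambiguous Probabilistic Automata}
\label{sec:negative}

We begin with the obstacles, since they dictate the form of the positive results.

\begin{theorem}\label{thm:undecidable}
There is a $k$ for which the following problem is undecidable.
Given $k$-ambiguous automata $\A$ and $\B$ with one parameter, probabilistic for all $\theta\in(0,1)$, is $\Fail(\A,\B)$ empty?
\end{theorem}

The idea is that $(1-\theta^x)/(1-\theta)$ approaches the integer $x$ as $\theta$ tends to $1$.

\begin{proof}
There is an integer polynomial $Q(t,x_1,\dots,x_n)$, of some degree $D\ge1$, for which it is undecidable, given $t\in\N$, whether $P=Q(t,\cdot)$ has a zero in $\N^n$ \citep{Matiyasevich93}.
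Put
\[
\varepsilon=1-\theta,\qquad z_j=\frac{1-\theta^{x_j}}{\varepsilon}=\sum_{i<x_j}\theta^i,\qquad S=1+\sum_j z_j .
\]
Compute an integer $C\ge1$ such that $|P(x)-P(z)|\le CR^{D-1}\|x-z\|$ whenever $R\ge1$ and $x,z\in[0,2R]^n$.
Consider the inequality
\begin{equation}\label{eq:hilbert}
4P(z)^2+4C\varepsilon S^{D+1}<1 .
\end{equation}
If $P(x)=0$, then \eqref{eq:hilbert} holds for $\theta$ close to $1$.

Conversely, suppose that \eqref{eq:hilbert} holds.
Then $\theta^{x_j}=1-\varepsilon z_j>1/2$, so $x_j\le2z_j\le2S$.
It follows that $0\le x_j-z_j\le\sum_{i<x_j}i\varepsilon\le2\varepsilon S^2$, and so $|P(x)-P(z)|\le2C\varepsilon S^{D+1}<1/2$.
Since $|P(z)|<1/2$, the integer $P(x)$ is zero.

After multiplication by $\varepsilon^{2D}$, the inequality \eqref{eq:hilbert} reads $F(\theta,x)>0$ for an exponential polynomial $F$ whose number of terms is bounded independently of $t$.
Lemma~\ref{lem:translation} concludes.
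\end{proof}

As $\Fail(\A,\B)$ is open, it is equally undecidable whether its volume is zero.
For rational probabilities the obstacle is of a different kind.

\begin{theorem}\label{thm:rational}
Solvability in $\N^n$ of equations $\sum_i q_i\,b_{i1}^{x_1}\cdots b_{in}^{x_n}=0$, with integers $q_i$ and positive integers $b_{ij}$, reduces to non-containment of finitely ambiguous automata with rational probabilities.
\end{theorem}

\begin{proof}
The left-hand side $E(x)$ is an integer, so it vanishes if and only if $1-E(x)^2>0$.
This is an exponential polynomial evaluated at $\theta_p=1/p$, where $p$ ranges over the primes dividing the $b_{ij}$.
Apply Lemma~\ref{lem:translation}.
\end{proof}

These equations include the $S$-unit equations over $\Q$ in any number of terms, for which no general algorithm is known.

Finally, containment need not be stable under perturbation, even for typical parameters.
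Fix $s\in\N$, and let $\A$ and $\B$ encode the inequality
\[
(\theta_1^i-\theta_2^j)^2<\theta_1^{4i+2s},\qquad i\ge1,\ j\ge0 .
\]
It holds when $\theta_1^i=\theta_2^j$, so $\Fail(\A,\B)$ is dense.
Now fix a box in $(0,1)^2$, on which $\theta_1\le\rho<1$, and take $s$ large.
For each $i$ only $O(i)$ values of $j$ matter, and each contributes volume $O(\rho^{i+s})$.
Containment thus holds on a nowhere dense set that fills most of the box.
An algorithm that answers ``contained'' after reading finitely many digits of $\theta$ is wrong on a set of positive volume.
The best one can hope for is to make that volume arbitrarily small.

\section{The Geometry of Sets Defined by Power Functions}
\label{sec:geometry}

In this section $\lambda$ is fixed and arbitrary, and effectivity plays no role.
We prove one result about points deep inside a $\lambda$-definable set, and one about points close to its boundary.

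Let $n\ge1$ and $m=1+n$, with coordinates numbered from $0$.
For $U\subseteq\R^m$ and $v\in\R^m$, put
\[
G(y)=\min\bigl(1,\dist(y,\R^m\setminus U)\bigr),\qquad
U^v=\bigl\{y:\liminf_{t\to+\infty}G(y+tv)>0\bigr\}.
\]
Thus $y\in U^v$ means that $U$ contains a tube around the far end of the ray from $y$ in direction $v$.
The first lemma is in the spirit of the theory of logarithmic limit sets \citep{Alessandrini13}, with an exponential error term.

\begin{lemma}\label{lem:rays}
Let $U\subseteq\R^m$ be $\lambda$-definable and let $b>0$.
There are $\varepsilon>0$ and non-zero vectors $v_1,\dots,v_s\in\{0\}\times K^n$ with the following property.
If $|y_0|\le b$, the norm $\|y\|$ is large enough, and $G(y)\ge2^{-\varepsilon\|y\|}$, then $y$ lies in some $U^{v_i}$.
\end{lemma}

\begin{proof}
Fix a unit vector $u\in\{0\}\times\R^n$, and let $\lambda'$ extend $\lambda$ by the non-zero numbers $|u_j|$.
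By o-minimality, $G(y+tu)$ has a limit $G_u(y)$ as $t\to+\infty$.
Since $G$ is $1$-Lipschitz, the convergence is uniform on compact sets.
The function $G_u$ is invariant under translation by $\R u$.

Let $t(R)$ be the infimum of the $t_0\ge0$ such that $|2^{G(y+tu)}-2^{G_u(y)}|\le2^{-R}$ for all $t\ge t_0$ and $\|y\|\le R$.
This function is finite and $\lambda'$-definable.
By (F2), there is $\eta>0$ with $t(R)<R/\eta$ for all large $R$.
Taking $R=\eta t$ and $z=y+tu$, we obtain for all large $t$:
\begin{equation}\label{eq:cone}
\|z-tu\|\le\eta t\quad\Longrightarrow\quad|G(z)-G_u(z)|\le2^{1-\eta t}.
\end{equation}

Next we replace $u$ by a direction defined over $K$.
The graph of $G_u$ is a limit of translates of the graph of $G$, so it is $\lambda$-definable by (F4).
Hence the group $\Pi$ of periods of $G_u$ is a closed $\lambda$-definable subgroup of $\R^m$.
It has finitely many connected components, so it is a linear subspace.
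Write $\Pi$ as the graph of a linear map over some of the coordinates.
For each entry $c$ of the matrix of this map, $X\mapsto X^c$ is definable in $\R_\lambda$, so $c\in K$ by (F2).
Therefore $\Pi\cap(\{0\}\times\R^n)$ is defined over $K$.
It contains $u$, so it contains a non-zero $v\in\{0\}\times K^n$ with $\|v-u\|<\eta$.

For fixed $y$, apply \eqref{eq:cone} to $z=y+tv$.
It shows that $G(y+tv)$ tends to $G_u(y)$, so $U^v=\{y:G_u(y)>0\}$.
Now apply \eqref{eq:cone} with $t=\|z\|$.
It shows that $z\in U^v$ whenever $\|z\|$ is large, $z/\|z\|$ is within $\eta$ of $u$, and $G(z)\ge2^{-\eta\|z\|/2}$.

Finitely many of the open balls of centre $u$ and radius $\eta=\eta(u)$ cover the unit sphere of $\{0\}\times\R^n$.
Their union contains $y/\|y\|$ for all large $y$ with $|y_0|\le b$.
We take the corresponding vectors $v$, and let $\varepsilon$ be the least of the numbers $\eta/2$.
\end{proof}

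We turn to boundaries.
The next lemma says that a boundary can be straight only in special directions.
Its proof follows the method of \cite{Ax71}.

\begin{lemma}\label{lem:segments}
Let $Y\subseteq\R^m$ be $\lambda$-definable with empty interior.
If $Y$ contains a non-trivial segment of direction $u$, then $c\cdot u=0$ for some non-zero $c\in K^m$.
\end{lemma}

\begin{proof}
Suppose that there is no such $c$.
Write $Y=\pi(S\cap W)$ as in (F3).
By definable choice and (F1), part of the segment lifts to an analytic curve $w:I\to S\cap W$, where $I$ is an open interval and $\pi(w(s))=y+su$.

Let $C$ be the space of vectors $c\in K^{m'}$ such that $c\cdot w$ is constant, and let $C_0=C\cap\Q^{m'}$.
Extend a basis of $C_0$ to a basis of $C$ by vectors $c_1,\dots,c_p$.
Let $c_{p+1},\dots,c_q$ be the first $m$ unit vectors.
By our assumption on $u$, the basis of $C_0$ and $c_1,\dots,c_q$ together are linearly independent over $K$, and hence over $\R$.
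Note that $c_j\cdot w'$ is constant for every $j\le q$.

Let $\mathcal M$ be the field of fractions of the real analytic functions on $I$, and put $f_i=2^{w_i}\in\mathcal M$.
For $c\in\R^{m'}$ consider the K\"ahler differential
\[
\omega_c=\sum_i c^{(i)}\,\frac{\dd f_i}{f_i}\in\Omega_{\mathcal M/\R},
\]
where $c^{(i)}$ is the $i$-th coordinate of $c$.
We claim that $\omega_{c_1},\dots,\omega_{c_q}$ are linearly independent over $\mathcal M$.

The Lie derivative $\mathcal L(g\,\dd f)=g'\,\dd f+g\,\dd(f')$ satisfies $\mathcal L\omega_{c_j}=\dd(\ln2\cdot c_j\cdot w')=0$.
Suppose that there is a linear relation, and take a shortest one, with one coefficient equal to $1$.
Applying $\mathcal L$ gives a shorter relation, which must be trivial, so all the coefficients are real constants.
Thus $\omega_c=0$ for some non-zero $c$ in the real span of $c_1,\dots,c_q$.
Write $c=\sum_k\gamma_k\alpha_k$ with integer vectors $\alpha_k$ and reals $\gamma_k$ that are linearly independent over $\Q$.
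Then $\sum_k\gamma_k\,\dd(f^{\alpha_k})/f^{\alpha_k}=0$.
Such a relation forces each $f^{\alpha_k}$ to be algebraic over $\R$ \citep[Proposition~4]{Rosenlicht76}, and hence constant.
So each $\alpha_k$ lies in $C_0$, and $c$ lies in the real span of $C_0$.
This contradicts the independence above and proves the claim.

Let $Z$ be the real Zariski closure of the curve $f(I)$.
It is irreducible, with function field $\R(f_1,\dots,f_{m'})\subseteq\mathcal M$.
Outside a proper algebraic subset of $Z$, the following three properties hold:
\begin{itemize}
\item $Z$ is smooth;
\item the forms $\omega_{c_j}$ are linearly independent on its tangent space;
\item the polynomials defining $2^S$ have locally constant sign on $Z$.
\end{itemize}
The curve is Zariski dense in $Z$, so they hold at some point $f(s_0)$.
A neighbourhood of this point in $Z$ lies in $2^S$, and on it the map $2^z\mapsto(c_j\cdot z)_{j\le q}$ is a submersion.

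Hence, for every $y'$ close to $\pi(w(s_0))$, there is $z\in S$ with $2^z\in Z$, $\pi(z)=y'$ and $c_j\cdot z=c_j\cdot w(s_0)$ for $j\le p$.
The monomials with integer exponents in $C_0$ are constant on the curve, and so on the positive part of $Z$.
Therefore $c\cdot z=c\cdot w(s_0)$ for all $c\in C$.
Since $C$ contains the equations of $W$, we have $z\in W$, and so $y'\in Y$.
Thus $Y$ has an interior point, a contradiction.
\end{proof}

We need a quantitative version, in which segments are replaced by finite arithmetic progressions so that formulas can express it.

\begin{lemma}\label{lem:progressions}
Let $\Gamma\subseteq\R^m$ be closed and $\lambda$-definable with empty interior.
There are $N\in\N$ and non-zero vectors $c_1,\dots,c_s\in K^m$ with the following property.
If $\|u\|\le1$, $0<\rho\le1$, and $y,y+u,\dots,y+Nu$ are all within distance $\rho$ of $\Gamma$, then $\min_i|c_i\cdot u|\le N\rho^{1/N}$.
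\end{lemma}

\begin{proof}
Assume that $\Gamma\neq\emptyset$.
By (F1), there is $k$ such that $\{t\in\R:\dist(y+tu,\Gamma)<\rho\}$ has at most $k$ components, for all $y$, $u$ and $\rho$.
The function
\[
h(u)=\inf_y\,\max_{0\le j\le k}\dist(y+ju,\Gamma)
\]
is Lipschitz and $\lambda$-definable.
Let $E$ be its zero set in the closed unit ball.

Take a non-zero $u\in E$.
By (F4), some translates of $\Gamma$ converge to a closed $\lambda$-definable set $Y$ with empty interior that contains $0,u,\dots,ku$.
Suppose that for each $j=1,\dots,k$ there is $t_j\in(j-1,j)$ with $t_ju\notin Y$.
Then, for small $\rho$, the $\rho$-neighbourhood of a translate close to $Y$ contains all the points $ju$ and none of the points $t_ju$.
It meets the line $\R u$ in at least $k+1$ components, which is impossible.
So $Y$ contains a segment of direction $u$, and Lemma~\ref{lem:segments} applies.

We have shown that $E$ is covered by the countably many hyperplanes defined over $K$.
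Decompose $E$ into finitely many connected analytic cells.
By Baire's theorem, each cell has an open part inside one of these hyperplanes, and by analyticity the whole cell lies in it.
This yields $c_1,\dots,c_s$ such that $g(u)=\min_i|c_i\cdot u|$ vanishes on $E$.

The function $\psi(\rho)=\max\{g(u):\|u\|\le1,\ h(u)\le\rho\}$ is bounded and $\lambda$-definable.
By compactness it tends to $0$ with $\rho$.
Apply (F2) to $2^{\psi(\rho)}-1$ as a function of $1/(2^\rho-1)$.
We obtain $\psi(\rho)\le N\rho^{1/N}$ on $(0,1]$ for some $N\ge k$.
\end{proof}

\section{Algorithms for Containment of Finitely Ambiguous Probabilistic Automata}
\label{sec:algorithms}

We first reduce containment to a problem about lattice points.
We then solve that problem up to a set of small volume, and return to automata.

\subsection{The Lattice Point Problem}

From now on $\lambda=(\lambda_2,\dots,\lambda_r)$ varies, and we use the coordinates $(\tau,\lambda)\in\R_{>0}^r$ given by
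\begin{equation}\label{eq:coordinates}
\theta_1=2^{-\tau},\qquad\theta_i=2^{-\tau\lambda_i}\quad(2\le i\le r).
\end{equation}
For $x\in\Z^n$ write $\hat x=(1,x)$.
If the formula $\varphi$ defines the sets $U_\lambda\subseteq\R^{1+n}$, let
\[
\Sol(\varphi)=\{(\tau,\lambda):\tau\hat x\in U_\lambda\text{ for some }x\in\Z^n\}.
\]
Thus $\lambda$ determines the region and $\tau$ determines the scale of the lattice.

We call $\Sol(\varphi)$ \emph{basic} when $n=0$.
Basic sets are effectively closed under Boolean operations.
For each fixed $x$, the condition $\tau\hat x\in U_\lambda$ defines a basic set.

\begin{framed}
\noindent\textbf{The lattice point problem}: given a formula $\varphi$, a box $\Omega\subseteq\R_{>0}^r$ and a rational $\delta>0$, find a basic set that differs from $\Sol(\varphi)$, inside $\Omega$, by a set of volume at most $\delta$.
\end{framed}

\begin{lemma}\label{lem:reduction}
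For finitely ambiguous $\A$ and $\B$, and in the coordinates \eqref{eq:coordinates}, the set $\Fail(\A,\B)$ is a computable finite union of sets $\Sol(\varphi)$.
Each set $\Fail_L(\A,\B)$ is effectively basic.
\end{lemma}

\begin{proof}
A monomial $\theta^{\alpha+Mx}$ equals $2^{c\cdot y}$, where $y=\tau\hat x$ and the vector $c$ has entries in $\Z[\lambda]$.
So the condition that $x\ge0$ and $F(\theta,x)>0$ is a formula in $y$, and Lemma~\ref{lem:translation} applies.
The set $\Fail_L(\A,\B)$ is defined by finitely many polynomial inequalities in $\theta$.
\end{proof}

\subsection{Computing Volumes}

We cannot decide whether a basic set is empty, but we can measure it.
The grid count in the following proof is standard in tame geometry; see \cite{YC04}.

\begin{lemma}\label{lem:volume}
Given a basic set $D$ and a box $\Omega\subseteq\R_{>0}^r$, one can compute $\vol(D\cap\Omega)$ to any precision.
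\end{lemma}

\begin{proof}
If $\tau$ and $\lambda$ are rational, then $2^\tau$ is algebraic and the power functions are semialgebraic.
So Tarski's algorithm decides whether $(\tau,\lambda)\in D$.

Let $B$ be the boundary of $D\cap\Omega$.
It is definable in $\R_{\exp}$ and has empty interior, so it is null.
By (F1), we compute a bound $\kappa$ on the number of components of its intersection with any axis-parallel affine subspace, including $\R^r$.

For $0<\rho\le1$, take a cubical grid of mesh $\rho$ with no vertex in $B$.
If a closed cube meets $B$, consider a face of least dimension $j\ge1$ that meets $B$.
The relative boundary of this face avoids $B$.
So the face contains an entire component of the intersection of $B$ with its affine hull.
Only $O(\rho^{j-r})$ such affine hulls meet $\Omega$, and each face belongs to at most $2^r$ cubes.
Hence $O(\kappa\rho^{1-r})$ cubes meet $B$, and the $\rho$-neighbourhood of $B$ has volume $O(\kappa\rho)$.
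The implied constants are computable from $\Omega$.

Now cut $\Omega$ into boxes of diameter at most $\rho$, and test one rational point in each.
A box that avoids $B$ lies inside or outside $D$, so the error is $O(\kappa\rho)$.
\end{proof}

We also need an elementary estimate for polynomials.

\begin{lemma}\label{lem:sublevel}
Let $g$ be a non-zero integer polynomial of degree at most $N$ in $j\ge0$ variables, where $N\ge1$, and let $0<\beta<1$.
The points of a given box at which $|g|\le\beta$ have volume at most $C\beta^{1/(2^jN)}$, where $C$ is computable from $N$ and the box.
\end{lemma}

\begin{proof}
For $j=0$ there are no such points.
Otherwise let $g_0$ be the leading coefficient of $g$ in the last variable.
The points with $|g_0|\le\sqrt\beta$ are handled by induction.
At the other points, $|g|\le\beta$ forces the last variable to lie within $\beta^{1/(2N)}$ of one of at most $N$ complex roots.
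\end{proof}

\subsection{Solving the Lattice Point Problem}

\begin{theorem}\label{thm:lattice}
There is an algorithm that solves the lattice point problem.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.
Let $n\ge1$, and let $[a,b]$ be the range of $\tau$ in $\Omega$.
Write $U=U_\lambda$, let $\Gamma$ be its boundary, and define $G$ and $U^v$ as in Section~\ref{sec:geometry}.
We use repeatedly that $2^t-1\ge t/2$ for $t\ge0$, and that $2^t-1\le t$ for $0\le t\le1$.

\medskip\noindent\textbf{Finding the constants.}
Let $\mathcal P_N$ be the finite set of non-zero vectors of $1+n$ integer polynomials in $\lambda$ whose degrees and coefficients have absolute value at most $N$.
Consider two statements about $\lambda$.
\begin{itemize}
\item[($R_N$)] If $|y_0|\le b$, $\|y\|\ge N$ and $2^{G(y)}-1\ge2^{-\|y\|/N}$, then $y\in U^v$ for some $v\in\mathcal P_N$ with $v_0=0$.
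\item[($P_N$)] If $\|u\|\le1$, $0<\rho\le1$, and $y,y+u,\dots,y+Nu$ are within distance $\rho$ of $\Gamma$, then $2^{|c\cdot u|}-1\le N(2^\rho-1)^{1/N}$ for some $c\in\mathcal P_N$.
\end{itemize}
Both are expressed by formulas without free variables, and both become weaker as $N$ grows.
For each $\lambda$ they hold for large $N$.
This follows from Lemmas~\ref{lem:rays} and~\ref{lem:progressions}, after multiplying the vectors there by positive elements of $K$ to clear denominators.

The subsets of $\Omega$ on which one of the two statements fails are therefore basic and decrease to the empty set.
By Lemma~\ref{lem:volume}, a search finds an $N$ for which this subset has volume less than $\delta/4$.
Fix this $N$, and call $\lambda$ \emph{good} if it satisfies both statements.

\medskip\noindent\textbf{Points close to the boundary.}
Call $x\in\Z^n$ \emph{special} if $c\cdot\hat x$ is the zero polynomial for some $c\in\mathcal P_N$.
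Let $x$ be non-special, and put
\[
H=\|\hat x\|,\qquad\rho_H=2^{1-aH/N},\qquad\eta=H^{-n-1},\qquad\beta_H=2N\rho_H^{1/N}/\eta .
\]
We assume $H$ so large that $\rho_H\le1$ and $\beta_H<1$.
Define
\[
T_x=\{(\tau,\lambda)\in\Omega:\lambda\text{ is good and }\dist(\tau\hat x,\Gamma)\le\rho_H\}.
\]
By (F1), we compute $\kappa$, independent of $x$ and $\lambda$, such that each section of $T_x$ with $\lambda$ fixed is a union of at most $\kappa$ intervals.

Suppose that such a section has length greater than $\kappa N\eta$.
Then it contains a progression $\tau,\tau+\eta,\dots,\tau+N\eta$.
Applying ($P_N$) with $y=\tau\hat x$ and $u=\eta\hat x$ gives $|c(\lambda)\cdot\hat x|\le\beta_H$ for some $c\in\mathcal P_N$.
As $x$ is not special, $c\cdot\hat x$ is a non-zero integer polynomial of degree at most $N$.
Lemma~\ref{lem:sublevel} and Fubini's theorem give
\[
\vol(T_x)\le C\bigl(H^{-n-1}+\beta_H^{\,1/(2^{r-1}N)}\bigr),
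\]
with $C$ computable and independent of $x$.

There are $O(H^{n-1})$ points $x$ with $\|\hat x\|=H$, and $\beta_H$ decays exponentially in $H$.
So we can compute $H_0\ge N/a$, beyond which our assumptions on $H$ hold, such that the union $T$ of the sets $T_x$ with $x$ non-special and $\|\hat x\|\ge H_0$ has volume at most $\delta/4$.

\medskip\noindent\textbf{Special points.}
For $c\in\mathcal P_N$, the identity $c\cdot\hat x=0$ is a non-trivial system of linear equations over $\Z$.
If it has solutions, they form a computable set $x^*+B\Z^{n'}$, with $B$ an integer matrix and $n'<n$.
In that case let $\varphi_c$ define
\[
\{(y_0,y')\in\R^{1+n'}:(y_0,\,y_0x^*+By')\in U\}.
\]
Then $\Sol(\varphi_c)$ is the part of $\Sol(\varphi)$ witnessed by these solutions.

\medskip\noindent\textbf{Points deep inside.}
Let $v\in\mathcal P_N$ with $v_0=0$, and identify $\{0\}\times\R^n$ with $\R^n$.
Let $V\subseteq\R^n$ be the span of the coefficient vectors of the polynomial $v$.
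It is a non-zero rational subspace.
Compute an integer matrix $B$ with $\Z^n=(V\cap\Z^n)\oplus B\Z^{n'}$, where $n'=n-\dim V<n$.
Let $\varphi_v$ define
\[
\{(y_0,y')\in\R^{1+n'}:(y_0,By')\in U^v+V\}.
\]
Then $(\tau,\lambda)\in\Sol(\varphi_v)$ if and only if $\tau\hat x\in U^v+V$ for some $x\in\Z^n$.

We claim that $\Sol(\varphi_v)\subseteq\Sol(\varphi)$ up to a null set.
We may assume that the coordinates of $\lambda$ are algebraically independent over $\Q$.
Then $V$ is the smallest rational subspace containing $v(\lambda)$.
Suppose that $\tau\hat x+z\in U^v$ with $z\in V$.
There is $\rho>0$ such that $U$ contains the open ball of radius $\rho$ around $\tau\hat x+z+tv$ for all large $t$.
By Kronecker's theorem, every tail of the ray $tv$ is dense in the torus $V/\tau(V\cap\Z^n)$.
So there are $x'\in V\cap\Z^n$ and a large $t$ with $\|\tau x'-z-tv\|<\rho$.
Then $\tau(1,x+x')\in U$, which proves the claim.

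\medskip\noindent\textbf{Putting the cases together.}
Let $D_0$ be the basic set of parameters for which $\tau\hat x\in U$ for some $x$ with $\|\hat x\|<H_0$.
Put
\[
D=D_0\cup\bigcup_c\Sol(\varphi_c)\cup\bigcup_v\Sol(\varphi_v).
\]
We have seen that $D\subseteq\Sol(\varphi)$ up to a null set.

Conversely, let $(\tau,\lambda)\in\Omega\setminus T$ with $\lambda$ good, and suppose that $y=\tau\hat x\in U$.
If $H=\|\hat x\|<H_0$, or if $x$ is special, then $(\tau,\lambda)\in D$.
Otherwise $\dist(y,\Gamma)>\rho_H$, so $G(y)\ge\rho_H$.
Since $\|y\|\ge aH\ge N$, we get
\[
2^{G(y)}-1\ge\rho_H/2\ge2^{-\|y\|/N}.
\]
By ($R_N$), the point $y$ lies in some $U^v$, and again $(\tau,\lambda)\in D$.

Inside $\Omega$, the sets $D$ and $\Sol(\varphi)$ thus differ by volume at most $\delta/2$.
The finitely many formulas $\varphi_c$ and $\varphi_v$ have fewer than $n$ integer variables.
We solve them recursively with total error $\delta/2$, and return the union of $D_0$ with the results.
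\end{proof}

\subsection{Deciding Containment for Almost All Probabilities}

We can now bound the length of counterexamples.

\begin{theorem}\label{thm:short}
Given finitely ambiguous parametric automata $\A$ and $\B$ and a rational $\delta>0$, one can compute $L$ such that
\[
\vol\bigl(\Fail(\A,\B)\setminus\Fail_L(\A,\B)\bigr)\le\delta .
\]
In particular, $\vol(\Fail(\A,\B))$ can be computed to any precision.
\end{theorem}

\begin{proof}
The map \eqref{eq:coordinates} is a diffeomorphism from $\R_{>0}^r$ onto $(0,1)^r$, with Jacobian at most $\tau^{r-1}$ in absolute value.
The image of $\Omega=[j^{-2},j^2]^r$ contains the cube $[2^{-j},2^{-1/j}]^r$.
Choose the integer $j$ so that this cube has volume at least $1-\delta/2$.

In the coordinates $(\tau,\lambda)$, we can compute the volumes of $\Fail(\A,\B)\cap\Omega$ and $\Fail_L(\A,\B)\cap\Omega$ to any precision, by Theorem~\ref{thm:lattice} and Lemmas~\ref{lem:reduction} and~\ref{lem:volume}.
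The second volume increases to the first as $L$ grows.
So a search finds an $L$ for which they differ by less than $\delta/(2j^{2(r-1)})$, and this $L$ has the required property.
The last statement follows because volumes of bounded semialgebraic sets over $\Q$ are computable.
\end{proof}

By Theorem~\ref{thm:undecidable}, one cannot take $\delta=0$, since emptiness of $\Fail_L(\A,\B)$ is decidable.

For fixed $\theta\in(0,1)^r$, \emph{containment at $\theta$} is the following problem: given finitely ambiguous automata $\A$ and $\B$ with $r$ parameters, is $\A_\theta(w)\le\B_\theta(w)$ for all $w$?
An \emph{oracle for $\theta$} returns rational approximations of $\theta$ to any requested precision.

\begin{theorem}\label{thm:decidable}
Fix $r\ge1$.
\begin{enumerate}
\item For each rational $\delta>0$ there is a single algorithm that, for every $\theta$ outside a set of volume at most $\delta$, decides all instances of containment at $\theta$ using an oracle for $\theta$.
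Hence containment at $\theta$ is decidable relative to $\theta$ for almost every $\theta$.
\item The computable points $\theta$ at which containment is decidable are dense in $(0,1)^r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Enumerate the instances as $(\A_i,\B_i)$ for $i\ge1$; finite ambiguity is decidable by \cite{WS91}.
On the $i$-th instance, the algorithm is as follows:
\begin{itemize}
\item compute $L_i$ by Theorem~\ref{thm:short}, with error $\delta2^{-i}$;
\item for each word $w$ with $|w|\le L_i$, compute the Laurent polynomial $\A_i(w)-\B_i(w)$ and, unless it is identically zero, find its sign at $\theta$ by approximation;
\item answer ``contained'' if none of these signs is positive.
\end{itemize}
The algorithm halts whenever the coordinates of $\theta$ are algebraically independent.
It errs only on the union of the sets $\Fail(\A_i,\B_i)\setminus\Fail_{L_i}(\A_i,\B_i)$, which has volume at most $\delta$.
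Letting $\delta$ tend to $0$ completes the first part.

For the second part we use the classical construction of a computable point outside an open set of small computable volume.
Take a box $\Omega_0\subseteq(0,1)^r$ of positive volume, and $\delta<\vol(\Omega_0)/2$.
Let $O_i$ be the set of points of $\Fail(\A_i,\B_i)$ at which all the non-zero polynomials tested on the $i$-th instance are negative.
It is open and has volume at most $\delta2^{-i}$.
For the $i$-th non-zero integer polynomial $g_i$, Lemma~\ref{lem:sublevel} provides a rational $\beta_i>0$ such that $O_i'=\{\theta\in(0,1)^r:|g_i(\theta)|<\beta_i\}$ has volume at most $\delta2^{-i}$.

The union $O$ of all the $O_i$ and $O_i'$ is open and has volume at most $2\delta$.
By Theorem~\ref{thm:short} and the geometric decay of these volumes, we can approximate $O$ in measure by semialgebraic sets.
So $\vol(O\cap\Omega)$ is computable for every box $\Omega$.
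By repeated bisection we compute nested boxes $\Omega_0\supseteq\Omega_1\supseteq\cdots$, with diameters tending to $0$, such that $\vol(O\cap\Omega_k)<\vol(\Omega_k)$ for all $k$.

Their common point $\theta$ is computable.
It lies outside $O$, because $O$ is open and contains no $\Omega_k$.
Since $\theta$ avoids the sets $O_i'$, the algorithm halts on every instance.
Since it avoids the sets $O_i$, every answer is correct.
\end{proof}

Theorem~\ref{thm:lattice} allows arbitrary formulas, including equations, so its consequences go beyond automata.

\begin{theorem}\label{thm:logic}
For almost every $\theta\in(0,1)^r$, the existential theory of
\[
(\R,+,\cdot,<,\theta_1,\dots,\theta_r,\theta_1^\Z,\dots,\theta_r^\Z)
\]
is decidable using an oracle for $\theta$.
\end{theorem}

\begin{proof}
A real number lies outside $\theta_i^\Z$ exactly when it is non-positive or lies strictly between two consecutive powers.
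So we may remove negated predicates.
By quantifier elimination over the real field, an existential sentence then becomes a finite disjunction of sentences
\[
\exists x\in\Z^n\ \ \psi(\theta,\theta_{i_1}^{x_1},\dots,\theta_{i_n}^{x_n}),
\]
with $\psi$ a Boolean combination of polynomial inequalities.
Each of these defines a set $\Sol(\varphi)$.
As in Theorem~\ref{thm:short}, we compute a bound on $\|x\|$ that suffices outside a set of prescribed volume.
We conclude as in the first part of Theorem~\ref{thm:decidable}.
\end{proof}

\section*{Conclusions}

Containment of finitely ambiguous probabilistic automata is decidable for almost all values of the parameters, and undecidable when it is required for all of them.
Our algorithm relies on unbounded searches, and we have no bound on its complexity.
We also do not know whether the theorem extends to additive relations on cycles, such as labels $\theta_1$ and $1-\theta_1$.

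The main remaining question is the case of rational probabilities.
The results of Section~\ref{sec:geometry} hold for every $\lambda$, including ratios of logarithms of primes.
We used genericity to evaluate formulas, to secure algebraic independence, and to exclude lattice points exponentially close to a boundary.
Schanuel's conjecture would supply the first two, and Theorem~\ref{thm:rational} indicates how hard the third is.
Does the rational case follow from the standard conjectures of Diophantine approximation?

\begin{thebibliography}{99}

\bibitem[Alessandrini(2013)]{Alessandrini13}
Alessandrini, D., 2013. Logarithmic limit sets of real semi-algebraic sets. Advances in Geometry 13.

\bibitem[Ax(1971)]{Ax71}
Ax, J., 1971. On Schanuel's conjectures. Annals of Mathematics 93.

\bibitem[Berarducci and Servi(2004)]{BS04}
Berarducci, A., Servi, T., 2004. An effective version of Wilkie's theorem of the complement and some effective o-minimality results. Annals of Pure and Applied Logic 125.

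\bibitem[Chistikov et~al.(2022)]{CKMP22}
Chistikov, D., Kiefer, S., Murawski, A.S., Purser, D., 2022. The big-O problem. Logical Methods in Computer Science 18(1).

\bibitem[Daviaud et~al.(2021)]{DJLMPW21}
Daviaud, L., Jurdzi\'nski, M., Lazi\'c, R., Mazowiecki, F., P\'erez, G.A., Worrell, J., 2021. When are emptiness and containment decidable for probabilistic automata? Journal of Computer and System Sciences 119.

\bibitem[van~den Dries(2005)]{Dries05}
van~den Dries, L., 2005. Limit sets in o-minimal structures. In: O-minimal Structures, Lisbon 2003.

\bibitem[van~den Dries and Miller(1994)]{DM94}
van~den Dries, L., Miller, C., 1994. On the real exponential field with restricted analytic functions. Israel Journal of Mathematics 85.

\bibitem[Fijalkow et~al.(2022)]{FRW22}
Fijalkow, N., Riveros, C., Worrell, J., 2022. Probabilistic automata of bounded ambiguity. Information and Computation 282.

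\bibitem[Foster(2010)]{Foster10}
Foster, T., 2010. Uniform model-completeness for the real field expanded by power functions. Journal of Symbolic Logic 75(4).

\bibitem[Gallego-Hern\'andez and Mansutti(2026)]{GM26}
Gallego-Hern\'andez, J., Mansutti, A., 2026. On the existential theory of the reals enriched with integer powers of a computable number. Logical Methods in Computer Science 22(4).

\bibitem[Hieronymi(2010)]{Hieronymi10}
Hieronymi, P., 2010. Defining the set of integers in expansions of the real field by a closed discrete set. Proceedings of the American Mathematical Society 138.

\bibitem[Jones and Servi(2011)]{JS11}
Jones, G., Servi, T., 2011. On the decidability of the real field with a generic power function. Journal of Symbolic Logic 76(4).

\bibitem[Karimov et~al.(2025)]{KLNOW25}
Karimov, T., Luca, F., Nieuwveld, J., Ouaknine, J., Worrell, J., 2025. The decidability of Presburger arithmetic expanded with powers. In: SODA 2025.

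\bibitem[Lion and Speissegger(2004)]{LS04}
Lion, J.-M., Speissegger, P., 2004. A geometric proof of the definability of Hausdorff limits. Selecta Mathematica 10(3).

\bibitem[Macintyre and Wilkie(1996)]{MW96}
Macintyre, A., Wilkie, A.J., 1996. On the decidability of the real exponential field. In: Kreiseliana. A~K Peters.

\bibitem[Matiyasevich(1993)]{Matiyasevich93}
Matiyasevich, Y., 1993. Hilbert's Tenth Problem. MIT Press.

\bibitem[Miller(1994)]{Miller94}
Miller, C., 1994. Expansions of the real field with power functions. Annals of Pure and Applied Logic 68.

\bibitem[Parikh(1966)]{Parikh66}
Parikh, R.J., 1966. On context-free languages. Journal of the ACM 13.

\bibitem[Rabin(1963)]{Rabin63}
Rabin, M.O., 1963. Probabilistic automata. Information and Control 6.

\bibitem[Rosenlicht(1976)]{Rosenlicht76}
Rosenlicht, M., 1976. On Liouville's theory of elementary functions. Pacific Journal of Mathematics 65.

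\bibitem[Weber and Seidl(1991)]{WS91}
Weber, A., Seidl, H., 1991. On the degree of ambiguity of finite automata. Theoretical Computer Science 88.

\bibitem[Wilkie(1996)]{Wilkie96}
Wilkie, A.J., 1996. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. Journal of the American Mathematical Society 9.

\bibitem[Yomdin and Comte(2004)]{YC04}
Yomdin, Y., Comte, G., 2004. Tame Geometry with Application in Smooth Analysis. Lecture Notes in Mathematics 1834, Springer.

\end{thebibliography}

\end{document}
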